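# M-flation Beyond the SU(2) Sector: Nonlinear Stability at Any Matrix Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** M-flation reduces to single field inflation when its three $N\times N$ matrices are exactly proportional to $SU(2)$ generators. We show that this reduction is nonlinearly stable, with constants independent of $N$. We introduce a gauge invariant measure $\delta$ of the departure from the $SU(2)$ sector and bound its growth for every solution with $\mathrm{Tr}\,\Phi_i^2>0$. The bound holds for arbitrary couplings, with or without gauge fields, and assumes neither symmetry nor smallness. For homogeneous fields we include the back reaction exactly and show that it is quadratic in $\delta$. In the original symmetry breaking benchmark, a two percent departure still guarantees 53 e-folds at any $N$. No uniform statement of this kind holds for the ordinary distance in field space. We also find that the large field branch of non-minimal M-flation, previously regarded as a local attractor, is strongly unstable at large non-minimal coupling.

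## 1. Introduction

Measurements of the cosmic microwave background are well described by slow-roll inflation with one effective scalar field, and they now restrict its potential severely [1]. Models motivated by string theory usually contain many scalars. Their predictions rest on a reduction to a single direction in field space, and one has to know how accurately the initial data must be aligned with that direction.

In M-flation, proposed by Ashoorioon, Firouzjahi and Sheikh-Jabbari [2], the scalars are three hermitian $N\times N$ matrices $\Phi_i$, with $N\sim10^5$ for couplings of order one. The central result of [2] is a consistent truncation. If the matrices and their velocities start exactly along the irreducible $SU(2)$ generators $J_i$, they remain so, and the theory has one inflaton with a quartic potential. This was extended to reducible representations [3], to the gauged model [4], and to a non-minimal coupling to gravity [5].

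Less is known away from these sectors. The spectator masses were computed in [2,4], and their positivity was used in [4,5,6] to identify local attractor regions. Postma [7] evolved a three-field truncation and small matrices numerically, and found that random initial data do not approach the $SU(2)$ sector. Time-dependent fuzzy spheres and spherical membranes have also been studied perturbatively in related matrix models [8,9]. To our knowledge, no previous result controls a finite departure from the sector at large $N$.

The mass spectrum does not settle this question. For $\Phi_i=\hat\phi J_i+\Psi_i$, the elementary estimate justifies dropping $[\Psi_i,\Psi_j]$ only when $|\Psi|\ll\hat\phi$. At $N=10^5$ this is a relative perturbation below $10^{-7}$. The difficulty is real. We will exhibit configurations whose relative distance from the sector tends to zero as $N\to\infty$, and which follow a completely different cosmology.

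In this work we measure the departure from the sector by the failure of the commutation relations, together with the angular derivatives and the gauge field strength. The resulting quantity $\delta$ obeys an energy inequality in which $N$ does not appear. The consistent truncation of [2,3,4] is its special case $\delta=0$. We then close the inequality with the Friedmann equation and obtain explicit, $N$-independent sets of initial data which inflate.

Controlling a solution by a modified energy is the idea of the relative entropy method of Dafermos and DiPerna [10]; see [11] for its use with polyconvex energies. That the potential can be a perfect square is also well known [12]. What is new here is the particular functional, its balance law, and the consequences for M-flation.

The paper is organized as follows. Section 2 introduces the variables, and section 3 proves the stability bound. Section 4 includes the back reaction. Section 5 applies the results to specific models in the slow-roll approximation, which is not used in the proofs of sections 3 and 4. Section 6 contains a discussion, and the Appendix gives the counterexample just mentioned.

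## 2. M-flation beyond the SU(2) sector, the setup

We set $M_P=1$ and use the signature $(-,+,+,+)$. For triples of hermitian matrices we write $\langle X,Y\rangle=\sum_i\mathrm{Tr}\,X_iY_i$ and $|X|^2=\langle X,X\rangle$, and we define

$$F_k(\Phi)=-\tfrac i2\,\epsilon_{ijk}[\Phi_i,\Phi_j].$$

The action is

$$S=\int d^4x\sqrt{-g}\,\Big(\tfrac12R-\tfrac14\mathrm{Tr}\,G_{\mu\nu}G^{\mu\nu}-\tfrac12\langle D_\mu\Phi,D^\mu\Phi\rangle-V\Big),\tag{2.1}$$

$$V=\frac\lambda2|F(\Phi)|^2-\frac{2\kappa}3\langle\Phi,F(\Phi)\rangle+\frac{m^2}2|\Phi|^2 .\tag{2.2}$$

Here $D_\mu=\partial_\mu+ig_{YM}[A_\mu,\cdot\,]$, and $G_{\mu\nu}$ is the $U(N)$ field strength. Equation (2.2) is the potential of [2], and the ungauged model is obtained by omitting $A_\mu$. We take $\lambda>0$ and leave $\kappa$ and $m^2$ arbitrary.

### 2.1 The SU(2) sector and its spectrum

The $SU(2)$ relations read $F(J)=J$. The sector consists of the configurations $\Phi=\phi\,\ell J$, where $\ell=1/|J|$. For the irreducible representation, $\ell^{-2}=N(N^2-1)/4$. In terms of $\lambda_{eff}=2\lambda\ell^2$ and $\kappa_{eff}=\kappa\ell$, we define

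$$\gamma^2=\frac{\lambda_{eff}}2,\qquad \mu=\frac{4\kappa_{eff}}{3\lambda_{eff}} .\tag{2.3}$$

The single field potential is then

$$V_0(\phi)=\tfrac12\gamma^2\phi^4-\gamma^2\mu\,\phi^3+\tfrac12m^2\phi^2 .\tag{2.4}$$

The symmetry breaking model has $m^2=\gamma^2\mu^2$, so that $V_0=\frac12\gamma^2\phi^2(\phi-\mu)^2$.

The linear modes satisfy $i\epsilon_{ijk}[J_i,\Psi_j]=\omega\Psi_k$ with integer $\omega$. Their masses are [2]

$$M_\omega^2=\gamma^2\phi^2(\omega^2-\omega)+3\gamma^2\mu\,\omega\,\phi+m^2 .\tag{2.5}$$

### 2.2 Polar variables

Now let $\Phi\neq0$ be an arbitrary configuration. Fix any constant $\ell>0$, and define $\gamma$, $\mu$ and $V_0$ by (2.3) and (2.4). We put

$$\phi=|\Phi|,\qquad n=\frac\Phi\phi,\qquad b=\frac{F(n)}\ell-n,\qquad \beta=\langle n,b\rangle,\qquad w=1-\frac\mu\phi .\tag{2.6}$$

The vector $b$ vanishes exactly when $n/\ell$ is a representation of $SU(2)$. Substituting $F(\Phi)=\ell\phi^2(n+b)$ into (2.2) gives the exact decomposition

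$$V=V_0(\phi)+\tfrac12\gamma^2\phi^4\big(|b|^2+2w\beta\big).\tag{2.7}$$

By cyclicity of the trace, $d\langle n,F(n)\rangle=3\langle F(n),dn\rangle$. Since $\beta=\langle n,F(n)\rangle/\ell-1$ and $\langle n,dn\rangle=0$, we obtain

$$d\beta=3\langle b,dn\rangle .\tag{2.8}$$

This identity is the key to what follows. The derivative of $b$ with respect to $n$ grows with $N$, but it will enter only through the term $|b|^2$, which we count as part of the energy. By (2.8), the remaining force is just a multiple of $b$.

## 3. Stability of the truncation to the SU(2) sector

### 3.1 The balance law

Consider any smooth solution with $\phi>0$, and introduce the metric $\tilde g_{\mu\nu}=\phi^2g_{\mu\nu}$. Throughout sections 3.1 and 3.2, indices are contracted with $\tilde g$. The Yang–Mills action is conformally invariant, so the part of (2.1) which depends on $n$ and $A_\mu$ is

$$\int d^4x\sqrt{-\tilde g}\,\Big(-\tfrac12|Dn|^2-\tfrac14\mathrm{Tr}\,G^2-\tfrac12\gamma^2|b|^2-\gamma^2w\beta\Big).\tag{3.1}$$

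Varying $n$ on the unit sphere and using (2.8), we find that for every $X$ orthogonal to $n$,

$$\Big\langle D^\mu D_\mu n-\tfrac12\gamma^2\frac{\partial|b|^2}{\partial n},\,X\Big\rangle=3\gamma^2w\,\langle b,X\rangle .\tag{3.2}$$

Varying $A_\mu$, we find that for every hermitian matrix $Z$,

$$\mathrm{Tr}\big(Z\,D_\mu G^{\mu\rho}\big)=\langle D^\rho n,\,ig_{YM}[Z,n]\rangle .\tag{3.3}$$

Let $\Theta_{\mu\nu}$ be the stress tensor of (3.1) with the last term left out:

$$\Theta_{\mu\nu}=\langle D_\mu n,D_\nu n\rangle+\mathrm{Tr}\,G_{\mu\rho}G_\nu{}^\rho-\tilde g_{\mu\nu}\Big(\tfrac12|Dn|^2+\tfrac14\mathrm{Tr}\,G^2+\tfrac12\gamma^2|b|^2\Big).\tag{3.4}$$

Using the Bianchi identity and the gauge invariance of $|b|^2$, its divergence is

$$\Big\langle D^\mu D_\mu n-\tfrac12\gamma^2\frac{\partial|b|^2}{\partial n},D_\nu n\Big\rangle+\langle D^\mu n,ig_{YM}[G_{\mu\nu},n]\rangle+\mathrm{Tr}\big(G_{\nu\rho}D_\mu G^{\mu\rho}\big).$$

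The last two terms cancel by (3.3) with $Z=G_{\nu\rho}$. Equation (3.2) with $X=D_\nu n$ then gives

$$\tilde\nabla^\mu\Theta_{\mu\nu}=3\gamma^2w\,\langle b,D_\nu n\rangle .\tag{3.5}$$

We have used neither the equation for $\phi$ nor the Einstein equations. Hence (3.5) remains true if one adds any potential, or any non-minimal coupling, which depends on the matrices only through $\mathrm{Tr}\,\Phi_i^2$.

### 3.2 The growth bound

Foliate the spacetime by compact spacelike slices $\Sigma_t$ without boundary. With respect to $\tilde g$, let $U^\mu$ be the future unit normal and $\alpha$ the lapse. We decompose

$$\tilde\nabla_\mu U_\nu=\tilde H\,(\tilde g_{\mu\nu}+U_\mu U_\nu)+\sigma_{\mu\nu}-U_\mu v_\nu ,$$

where $\sigma$ is the shear and $v$ is the acceleration.

The energy density $\mathcal E=\Theta_{\mu\nu}U^\mu U^\nu$ is the sum of two non-negative pieces,

$$\mathcal E_1=\tfrac12|D_Un|^2+\tfrac12\gamma^2|b|^2,\qquad \mathcal E_2=\tfrac12|\vec Dn|^2+\tfrac12\mathrm{Tr}(\vec E^2+\vec B^2).$$

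Here $\vec D$ is the derivative along the slice, and $\vec E,\vec B$ are the electric and magnetic fields. We define the *defect* $\delta$ by

$$\delta^2(t)=\frac2{\gamma^2}\,\overline{\mathcal E},\tag{3.6}$$

where the bar denotes the volume average over $\Sigma_t$. The defect is gauge invariant. It vanishes on the $SU(2)$ sector, for an arbitrary metric and an arbitrary inhomogeneous inflaton.

**Result 1.** *For every $N$, all couplings with $\lambda>0$, and every smooth solution with $\phi>0$,*

$$\delta(t)\le\delta(0)\,\exp\int_0^t\Gamma\,dt',\tag{3.7}$$

*where*

$$\Gamma=\max_{\Sigma_t}\alpha\Big(\tilde\Gamma+\|\sigma\|+\tfrac12|v|\Big)+\tfrac32\Big(\max_{\Sigma_t}\alpha\tilde H-\overline{\alpha\tilde H}\Big),\qquad \tilde\Gamma=\tfrac32\Big(\sqrt{\tilde H^2+\gamma^2w^2}-\tilde H\Big),\tag{3.8}$$

*and $\|\sigma\|$ is the largest modulus of an eigenvalue of the shear.*

To prove this, put $P^\mu=-\Theta^{\mu\nu}U_\nu$, and let $S_{ab}$ be the spatial part of $\Theta_{\mu\nu}$. By (3.5),

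$$\tilde\nabla_\mu P^\mu=-3\gamma^2w\langle b,D_Un\rangle-\tilde H\,S^a{}_a-\sigma^{ab}S_{ab}+\Theta_{\mu\nu}U^\mu v^\nu .\tag{3.9}$$

From (3.4) we have

$$3\mathcal E+S^a{}_a=3|D_Un|^2+Q,\qquad Q=|\vec Dn|^2+2\,\mathrm{Tr}(\vec E^2+\vec B^2),\qquad 0\le Q\le4\mathcal E_2 .$$

Equation (3.9) therefore becomes

$$\tilde\nabla_\mu P^\mu=3\tilde H\mathcal E+\Big[-3\tilde H|D_Un|^2-3\gamma^2w\langle b,D_Un\rangle\Big]-\tilde HQ-\sigma^{ab}S_{ab}+\Theta_{\mu\nu}U^\mu v^\nu .$$

We bound the last four terms in turn.

- With $x=|D_Un|$ and $y=\gamma|b|$, the bracket is at most $-3\tilde Hx^2+3\gamma|w|xy$. The larger eigenvalue of this quadratic form is $\tilde\Gamma$, so the bracket is at most $2\tilde\Gamma\mathcal E_1$.
- Since $\tilde\Gamma\ge3\max(-\tilde H,0)$, we have $-\tilde HQ\le2\tilde\Gamma\mathcal E_2$.
- Up to a multiple of the spatial metric, $S_{ab}=\langle D_an,D_bn\rangle-\mathrm{Tr}(E_aE_b+B_aB_b)$. Hence $|\sigma^{ab}S_{ab}|\le2\|\sigma\|\mathcal E$.
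- The Cauchy–Schwarz inequality gives $|\Theta_{\mu\nu}U^\mu v^\nu|\le|v|\mathcal E$.

Altogether,

$$\tilde\nabla_\mu P^\mu\le\big(3\tilde H+2\tilde\Gamma+2\|\sigma\|+|v|\big)\,\mathcal E .$$

The divergence theorem gives $\frac d{dt}\int_{\Sigma_t}\mathcal E=\int_{\Sigma_t}\alpha\,\tilde\nabla_\mu P^\mu$, while the volume of $\Sigma_t$ grows at the relative rate $3\,\overline{\alpha\tilde H}$. Thus $d\delta^2/dt\le2\Gamma\delta^2$, which proves (3.7).

The rate $\Gamma$ depends only on the metric, the inflaton and the effective couplings. Neither $N$ nor any norm of the $\Psi$-modes appears in it.

### 3.3 Homogeneous fields and comparison with the mass spectrum

Take $ds^2=-dt^2+a^2d\mathbf x^2$, homogeneous matrices and $A_\mu=0$. In the gauged model one also imposes the Gauss law $[\Phi_i,\dot\Phi_i]=0$. Then $\alpha=\phi$ and $\sigma=v=0$. With

$$p=\frac{\dot n}{\gamma\phi},\qquad \hat H=H+\frac{\dot\phi}\phi,$$

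we have $\tilde H=\hat H/\phi$, and the formulas above reduce to

$$\delta^2=|p|^2+|b|^2,\qquad \frac{d\delta^2}{dt}=-6\hat H|p|^2-6\gamma(\phi-\mu)\langle b,p\rangle,\tag{3.10}$$

$$\Gamma=\tfrac32\Big(\sqrt{\hat H^2+\gamma^2(\phi-\mu)^2}-\hat H\Big).\tag{3.11}$$

For $\hat H>0$ this implies

$$\Gamma\le\frac{3\gamma^2(\phi-\mu)^2}{4\hat H}.\tag{3.12}$$

It is useful to compare this with the linear theory. A mode of relative amplitude $\chi=\Psi/\phi$ has $b\simeq-(\omega+1)\chi$. It obeys

$$\ddot\chi+\Big(3H+2\frac{\dot\phi}\phi\Big)\dot\chi+\mathcal M_\omega^2\chi=0,\qquad \mathcal M_\omega^2=M_\omega^2-\frac{V_0'}\phi=\gamma^2\phi^2(\omega+1)(\omega+1-3w).\tag{3.13}$$

The minimum of $\mathcal M^2_\omega$ over real $\omega$ is $-\frac94\gamma^2(\phi-\mu)^2$. In the overdamped regime such a mode grows at the rate $\frac34\gamma^2(\phi-\mu)^2/H$, which is the leading term of (3.12). The full nonlinear system therefore grows no faster than the worst linear mode would if $\omega$ could be any real number.

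At $\phi=3\mu$ the minimum is attained by the actual mode $\omega=0$. The coefficient in (3.12) thus cannot be lowered.

## 4. Back reaction on the inflationary dynamics

Result 1 bounds $\delta$ in terms of the geometry, which itself depends on the matrices. We now close the estimate for homogeneous fields in Einstein gravity. From (2.7) and (2.8), the exact equations are

$$\ddot\phi+3H\dot\phi+V_0'=\gamma^2\phi^3\big[\,|p|^2-2|b|^2-(1+3w)\beta\,\big],\tag{4.1}$$

$$\dot H=-\tfrac12\dot\phi^2-\tfrac12\gamma^2\phi^4|p|^2,\tag{4.2}$$

$$3H^2=\tfrac12\dot\phi^2+V_0+\tfrac12\gamma^2\phi^4(\delta^2+2w\beta),\tag{4.3}$$

$$\dot\beta=3\gamma\phi\,\langle b,p\rangle .\tag{4.4}$$

### 4.1 General couplings

The only corrections which could be linear in $\delta$ are those containing $\beta$. By (4.4), however, $|\dot\beta|\le\frac32\gamma\phi\,\delta^2$. This leads to the following statement, in which $z=(\phi,\dot\phi,H)$.

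**Result 2.** *Fix $\lambda_{eff}>0$, $\kappa_{eff}$ and $m^2$. Let $z_*(t)$ be a solution of the single field theory on $[0,t_f]$, with $\phi_*>0$ and $H_*(0)>0$. There are constants $\eta_*,K>0$, independent of $N$ and $\ell$, with the following property. Every homogeneous solution of the matrix theory with these effective couplings, with $H(0)>0$, and with*

$$\eta\equiv\delta(0)^2+|\beta(0)|+|\phi(0)-\phi_*(0)|+|\dot\phi(0)-\dot\phi_*(0)|\le\eta_*$$

*exists on $[0,t_f]$ and satisfies there*

$$\delta(t)+|n(t)-n(0)|\le K\delta(0),\qquad |z(t)-z_*(t)|\le K\eta .\tag{4.5}$$

For the proof, let $r=\frac12\min\phi_*$ and consider the compact tube $|z-z_*(t)|\le r$. All constants $K_j$ below depend only on this tube, on $t_f$ and on the effective couplings.

Equation (4.3) gives $|H(0)^2-H_*(0)^2|\le K_1\eta$. Both Hubble rates are positive, so $|z(0)-z_*(0)|\le K_2\eta$. The solution therefore starts inside the tube if $\eta_*$ is small.

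While it remains inside, $\Gamma$ in (3.11) is bounded, and (3.7) gives $\delta\le K_3\delta(0)$. Integrating $|\dot n|\le\gamma\phi\,\delta$ gives the first inequality in (4.5). Integrating (4.4) gives $|\beta|\le K_4\eta$.

Equations (4.1) and (4.2) are then the single field equations for $z$, with a forcing term bounded by $K_5\eta$. The single field equations are polynomial in $z$, and hence Lipschitz on the tube. Gronwall's inequality yields $|z-z_*|\le K_6\eta$.

If $K_6\eta_*<r$, the solution cannot reach the boundary of the tube. Since $n$ and $\dot n$ are bounded as well, it extends to $t_f$. This completes the proof.

The constant $\ell$ is at our disposal. Choosing $\ell=\langle n,F(n)\rangle$ at $t=0$ makes $\beta(0)=0$. If we also match $\phi$ and $\dot\phi$ at that time, then the inflaton, the Hubble rate and the number of e-folds differ from their single field values only at order $\delta(0)^2$. The bound on $n(t)-n(0)$ shows that data close to the irreducible representation remain close to it.

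### 4.2 An explicit set of inflating initial data

For the symmetry breaking model with $\phi>\mu$, all constants can be computed. The case $\mu=0$, which is quartic inflation, is included. We use $N_e=\ln(a/a(0))$ as the time, denote $d/dN_e$ by a prime in this subsection, and put $u=-\phi'$.

Choose $\phi_i>\phi_1>\mu\ge0$ and $\bar\delta>0$ such that $\vartheta\equiv\bar\delta\phi_1/(\phi_1-\mu)<1$. Define

$$\bar\mu=\frac\mu{1-\bar\delta},\qquad q(\phi)=\frac4\phi+\frac{2\bar\mu}{\phi(\phi-\bar\mu)},\qquad q_1=q(\phi_1),\qquad\zeta=\frac\vartheta{1-\vartheta}.$$

We require that

$$\bar\epsilon\equiv\tfrac12q_1^2+3\zeta^2<1 .\tag{4.6}$$

Note that $\phi_1>\bar\mu$, and that $q$ is decreasing for $\phi\ge\phi_1$. Also $4/\phi_1\le q_1<\sqrt2$, so $q_1<\phi_1$. Finally, let

$$N_1=\int_{\phi_1}^{\phi_i}\frac{d\phi}q=\Big[\frac{\phi(\phi-\bar\mu)}8-\frac{\bar\mu^2}{16}\ln(2\phi-\bar\mu)\Big]_{\phi_1}^{\phi_i},\tag{4.7}$$

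$$\ln\mathcal A=\frac9{8(1-\vartheta)^2(1-q_1/\phi_1)}\,\ln\frac{\phi_i^2\,(2\phi_1-\bar\mu)}{\phi_1^2\,(2\phi_i-\bar\mu)} .\tag{4.8}$$

**Result 3.** *For every $N$, each expanding homogeneous solution with*

$$\phi(0)=\phi_i,\qquad 0\le u(0)\le q(\phi_i),\qquad \delta(0)<\bar\delta/\mathcal A$$

*undergoes at least $N_1$ e-folds of accelerated expansion. Throughout them, $\delta\le\mathcal A\,\delta(0)$ and $\epsilon\equiv-\dot H/H^2\le\bar\epsilon$.*

We prove this by continuity. Consider an interval of $N_e$, starting at $0$ and contained in $[0,N_1]$, on which $\delta\le\bar\delta$ and $\phi\ge\phi_1$.

*The potential.* For $m^2=\gamma^2\mu^2$, equation (2.7) is a perfect square:

$$V=\tfrac12\gamma^2|W|^2,\qquad W=\phi(\phi-\mu)\,n+\phi^2b .$$

On our interval $\bar\delta\phi\le\vartheta(\phi-\mu)$, so

$$|W|\ge\langle W,n\rangle\ge(1-\bar\delta)\,\phi(\phi-\bar\mu)\ge(1-\vartheta)\,\phi(\phi-\mu)>0 .\tag{4.9}$$

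At fixed $n$ we have $\partial_\phi W=2W/\phi+\mu n$, and hence

$$\partial_\phi\ln V=\frac4\phi+\frac{2\mu\langle W,n\rangle}{|W|^2}.$$

Together with (4.9) and $|p|\le\bar\delta$, this gives

$$\frac4\phi\le\partial_\phi\ln V\le q(\phi),\qquad \gamma^2\phi^4|p|^2\le2\zeta^2V .\tag{4.10}$$

*The velocity.* Equations (4.1)–(4.3) imply $V=(3-\epsilon)H^2$ and

$$u'=(3-\epsilon)(\partial_\phi\ln V-u)-\frac{\gamma^2\phi^3|p|^2}{H^2},\qquad \epsilon=\frac{u^2}2+\frac{\gamma^2\phi^4|p|^2}{2H^2}.\tag{4.11}$$

At $u=0$, the bounds (4.10) give $u'\ge(4-2\zeta^2)V/(\phi H^2)>0$. Thus $u$ stays non-negative. Since $q$ is decreasing in $\phi$, we then have

$$(u-q)'=u'+u\,\frac{dq}{d\phi}\le-(3-\epsilon)(u-q),$$

so $u\le q(\phi)$ also persists.

It follows that $\phi\ge\phi_-$, where $\phi_-'=-q(\phi_-)$ and $\phi_-(0)=\phi_i$. The function $\phi_-$ reaches $\phi_1$ precisely at $N_e=N_1$. Moreover, (4.10), (4.11) and $V\le3H^2$ give $\epsilon\le\bar\epsilon$.

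*The defect.* We have $\hat H=H(1-u/\phi)\ge H(1-q_1/\phi_1)>0$. From (4.9),

$$H^2\ge\frac V3\ge\frac{\gamma^2}6(1-\vartheta)^2\phi^2(\phi-\mu)^2 .$$

Inserting both bounds into (3.12), we obtain

$$\frac\Gamma H\le\frac9{2(1-\vartheta)^2(1-q_1/\phi_1)}\,\frac1{\phi_-^2}.$$

Now

$$\int_0^{N_1}\frac{dN_e}{\phi_-^2}=\int_{\phi_1}^{\phi_i}\frac{d\phi}{\phi^2q}=\frac14\Big[\ln\frac{\phi^2}{2\phi-\bar\mu}\Big]_{\phi_1}^{\phi_i}.$$

Result 1 therefore gives $\delta\le\mathcal A\,\delta(0)<\bar\delta$.

Both defining inequalities of the interval are thus strict for $N_e<N_1$. The fields and velocities remain bounded, and $H$ is bounded away from zero. The interval therefore extends to $N_1$, which completes the proof.

Evaluating (4.6)–(4.8) gives the following examples.

| $\mu$ | $\phi_i$ | $\phi_1$ | $\bar\delta$ | $\bar\epsilon$ | $\mathcal A$ | allowed $\delta(0)$ | guaranteed e-folds |
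|---|---|---|---|---|---|---|---|
| 26 | 43.57 | 29.5 | 0.03 | 0.67 | 1.37 | 0.02 | 53 |
| 26 | 50 | 35 | 0.08 | 0.67 | 1.51 | 0.05 | 79 |
| 0 | 22 | 4 | 0.1 | 0.54 | 23.5 | 0.004 | 58 |

The first row is the benchmark of [2], for which the exactly aligned solution gives about 60 e-folds. All $3N^2$ fields and their velocities may be excited, subject only to the conditions of Result 3 and, in the gauged model, the Gauss law. For the modes with $|\omega+1|$ of order one, $\delta=0.02$ corresponds to displacements $|\Psi|$ of order $M_P$.

## 5. Stability of various M-flation models

We now estimate the amplification factor $\mathcal A=\exp\int\Gamma\,dt$ along the trajectories considered in the literature. The numbers in this section are leading order slow-roll estimates. With $3H\dot\phi\simeq-V_0'$, equation (3.12) gives

$$\ln\mathcal A\simeq\frac94\int\frac{\gamma^2(\phi-\mu)^2}{|V_0'|}\,|d\phi| .\tag{5.1}$$

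### 5.1 Chaotic inflation

For the quartic potential, $\mathcal A\simeq(\phi_i/\phi_f)^{9/8}$, which is about $10$ for 60 e-folds.

Most of this growth really occurs. Adding constant multiples of the unit matrix to the $\Phi_i$ maps solutions to solutions when $m=\kappa=0$. A small shift of this kind has $\delta\propto1/\phi$, so the optimal exponent lies between $1$ and $9/8$.

### 5.2 Symmetry breaking inflation

Here (5.1) integrates to

$$\ln\mathcal A\simeq\frac98\,\Big|\Big[\ln\frac{\phi^2}{|2\phi-\mu|}\Big]_{\phi_f}^{\phi_i}\Big| .\tag{5.2}$$

We use the parameters of [2] for the three regions.

**(a)** For $\phi>\mu$, with $(\mu,\phi_i,\phi_f)=(26,\,43.57,\,27.07)$, we find $\mathcal A\simeq1.2$.

**(b)** For $\mu/2<\phi<\mu$, with $(\mu,\phi_i,\phi_f)=(36,\,23.5,\,35.03)$, we find $\mathcal A\simeq1.5$.

**(c)** For the mirror trajectory in $0<\phi<\mu/2$, we find $\mathcal A\sim10^3$.

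The bound is finite and independent of $N$ even in region (c), where many spectators become tachyonic [5,6].

### 5.3 Inflection point inflation

At the inflection point $\phi_0=\kappa_{eff}/\lambda_{eff}$ we have $\mu=\frac43\phi_0$ and $H^2\simeq\gamma^2\phi_0^4/18$. The bound on the growth per e-fold near $\phi_0$ is therefore

$$\frac\Gamma H\simeq\frac3{2\phi_0^2},$$

which is small for $\phi_0\gg1$.

Slightly detuned potentials of this type are consistent with the Planck and BICEP/Keck 2018 data [13], unlike the quartic model and region (a). They belong to the family (2.4), so Results 1 and 2 apply to them.

### 5.4 Non-minimal M-flation

In [5] the Einstein term is replaced by $\frac12fR$, with $f=1+\xi\,\mathrm{Tr}\,\Phi_i^2$ and $\xi$ of order a few hundred. It is concluded there that the region $\phi>\mu$ remains a local attractor, because the spectator potential is only multiplied by a positive conformal factor. That factor, however, depends on the spectators too, since $f=1+\xi\phi^2$ with $\phi^2=\hat\phi^2|J|^2+|\Psi|^2$.

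Our variables include this dependence automatically. In the Jordan frame, the coupling shifts $m^2$ to $m^2-\xi R$ for the inflaton and the spectators alike. The shift cancels in $\mathcal M_\omega^2$, so (3.13) is unchanged.

Consider the five modes $\Psi_i=T_{ij}J_j$, with $T$ real, symmetric and traceless. They have $\omega=1$, they satisfy the Gauss law, and they do not mix with the metric at linear order. For them,

$$\mathcal M_1^2=-2\gamma^2\phi(\phi-3\mu).\tag{5.3}$$

At fixed $\phi$, the $SU(2)$ direction is therefore a saddle of $V$ whenever $\phi>3\mu$. The same is true of the Einstein frame potential $V_E=V/f^2$. This statement is exact.

In slow roll, $3fH^2\simeq V_0$, and we obtain

$$\frac{\mathcal M_1^2}{H^2}\simeq-12\Big(\xi+\frac1{\phi^2}\Big)\frac{\phi(\phi-3\mu)}{(\phi-\mu)^2}<-10\,\xi\qquad\text{for }\phi\ge10\mu .\tag{5.4}$$

The observable e-folds lie in this range. Indeed, the canonical Einstein frame field $\phi_E$ and the potential along the sector satisfy

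$$\Big(\frac{d\phi_E}{d\ln\phi}\Big)^2=\frac{\phi^2(f+6\xi^2\phi^2)}{f^2}\le6+\frac1\xi,\qquad \frac{d\ln V_E}{d\ln\phi}\ge\frac{2\mu}{\phi-\mu}.$$

The number of slow-roll e-folds with $\mu<\phi<10\mu$ is thus at most $(3+\frac1{2\xi})(9-\ln10)$. For $\xi\ge1$ this is less than 24.

When the observable scales leave the horizon, $\ln\chi$ therefore grows by at least about $\frac12(\sqrt{9+40\xi}-3)$ per e-fold. For $\xi=100$ this is a factor $e^{30}$ in a single e-fold. The large field branch of [5] cannot be sustained at such values of $\xi$.

Result 1 remains valid in the non-minimal theory and gives

$$\ln\mathcal A\lesssim\frac92\int\Big(\xi+\frac1{\phi^2}\Big)dN_e .$$

For $\xi\lesssim10^{-2}$, the term in $\xi$ contributes at most a factor of about 15 over 60 e-folds.

## 6. Discussion

We have replaced the exact alignment assumed in M-flation by a tolerance which does not shrink with the matrix size. The defect $\delta$ obeys (3.7) on every smooth solution with $\phi>0$. For homogeneous fields its back reaction is quadratic, and the tolerance is at the percent level in the symmetry breaking model. The same variables show that a large non-minimal coupling destabilizes the sector in the large field region.

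What we have proved is stability over the duration of inflation. We do not claim that the sector attracts generic data. The example of section 5.1 shows that $\delta$ can grow, and random data have a large defect to begin with. Our results are therefore consistent with those of [7].

The analysis has two main limitations. First, it is classical, and it does not address loop corrections or the species cutoff discussed in [4,7]. Second, for inhomogeneous fields Result 1 is an a priori estimate in terms of the geometry. We have closed it with the Einstein equations only in the homogeneous case, and closing it in general would require control of higher derivatives.

It would also be interesting to compute the curvature spectrum on backgrounds with $\delta\neq0$, where the trajectory bends and entropy perturbations can be transferred to it.

## A. Commuting matrices near the fuzzy sphere

Here we show that $\delta$ cannot be replaced by the relative distance in field space. It is known that almost commuting matrices are close to commuting ones in the normalized Hilbert–Schmidt norm [14]. For the $J_i$ there is a short explicit version of the block construction.

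Let $N=L^2$ with $L\ge2$. In the basis where $J_3$ is diagonal,

$$J_+=J_1+iJ_2=\sum_{k=1}^{N-1}r_k\,|k\rangle\langle k+1|,\qquad r_k=\sqrt{k(N-k)} .$$

Divide the basis into $L$ consecutive blocks of length $L$. On each block, let $Y_3$ be the mean value of $J_3$. Let $Y_+=Y_1+iY_2$ be the cyclic shift of the block, multiplied by the value of $r_k$ at its first index. Then $Y_+$ is normal and commutes with $Y_3$, so the three $Y_i$ commute.

There are three contributions to $|Y-J|^2$.

- The diagonal matrices contribute at most $NL^2/12=L^4/12$.
- Within a block, $|r_k-r_{k'}|^2\le|r_k^2-r_{k'}^2|\le NL$. These entries contribute at most $L^5$ in total.
- At most $2L$ entries are deleted between blocks or added in their corners. Each has modulus at most $N/2$, so together they contribute at most $L^5/2$.

Since $|J|^2=(L^6-L^2)/4$, we get $|Y-J|^2/|J|^2\le7/L$. Therefore

$$\Big|\frac Y{|Y|}-\frac J{|J|}\Big|\le6N^{-1/4}.$$

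Initial data with $\Phi$ and $\dot\Phi$ along $Y/|Y|$ thus approach the $SU(2)$ data as $N\to\infty$. Their commutators vanish at all times, so they evolve exactly in the potential $\frac12m^2\phi^2$ instead of $V_0$. In the quartic model they do not inflate at all. These data have $b=-n$, so $\delta=1$, and they lie outside the sets found in section 4.
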